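\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Uni}{Uni}
\DeclareMathOperator{\Exp}{Exp}

\title{A short proof of the invariance principle for the random Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
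\maketitle

\begin{abstract}
We give a short, self-contained proof of the invariance principle for the three-dimensional random Lorentz gas with scatterers of radius $r\to0$, on all timescales $T\to\infty$ with $Tr^2|\log r|\to0$. This range was obtained by Matthies and Winter (2025) by refining the proof of Lutsko and T\'oth (2020). We use the same coupling with the Markovian flight process, but no decomposition into independent legs, no Green's functions and no summation over the number of recollisions. They are replaced by one first-moment bound for two scatterers and one bound on a characteristic function.
\end{abstract}

\section{Introduction}

A particle that bounces elastically among randomly placed obstacles is expected to diffuse. At low density this is known up to times that are polynomially long in the inverse size of the obstacles. The purpose of this paper is to reach the longest known timescale by a short argument.

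Place balls of radius $r$ at the points of a Poisson process of intensity $\rho$ in $\R^3$, and let $X^r$ be the billiard trajectory that leaves the origin with a uniformly distributed unit velocity. We take $\pi r^2\rho=1$, so that the mean free path is one. On bounded time intervals, $X^r$ converges as $r\to0$ to a Markovian flight process $Y$; results of this type go back to Gallavotti \cite{Gal70}, Spohn \cite{Spohn78} and Boldrighini, Bunimovich and Sinai \cite{BBS83}. Over longer times memory matters in two ways. The particle can return to a scatterer (a \emph{recollision}), and it cannot find a new scatterer that would have blocked its earlier path (\emph{shadowing}).

Lutsko and T\'oth \cite{LT20} coupled $X^r$ to $Y$ and proved that $T^{-1/2}X^r(T\,\cdot)$ converges to Brownian motion if $T\to\infty$ and $Tr^2|\log r|^2\to0$. They compare $X^r$ with an auxiliary process $Z$ of short memory. To do so they cut $Z$ into independent legs, bound its Green's functions, and analyse the mismatches inside a leg and between different legs. This rests on tail estimates for the trapping time and the exit angle of a pair of scatterers. Matthies and Winter \cite{MW25} sharpened the tail estimates by treating each number of bounces separately. Inserting their bounds into the argument of \cite{LT20}, they weakened the condition to $Tr^2|\log r|\to0$.

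In this paper we prove the theorem of \cite{MW25} in full (Theorem~\ref{thm:main}), without quoting an estimate from either work. We keep the coupling and a version of $Z$, and we simplify the proof in two places.

First, we attach a single \emph{clearance time} to a pair of scatterers, and we need only its truncated mean. To bound it we use the monotonicity of one velocity component, which was found in \cite{LT20}, and the amplification of this component by a convex scatterer, which is the idea of \cite{MW25}. The new point is that the amplification at the \emph{first} recollision is enough: the factor that degenerates at grazing incidence cancels against a Jacobian. One integral then covers all distances between the scatterers and all numbers of bounces.

Second, we never decompose $Z$. Each of its steps is a function of three consecutive independent variables, and this gives a direct bound on the characteristic function of a sum of steps. Esseen's inequality \cite{Ess66} then shows that a flight meets a scatterer $m\geq30$ steps away with probability $O(r^2/m)$. Smaller $m$ are handled by the same inequality or by varying a single flight time, and a union bound finishes the proof.

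We do not extend the timescale. In particular, the question from \cite{MW25} whether $Tr^2\to0$ suffices is not answered here.

\paragraph{Related work:}
The coupling method has also been applied to the wind-tree model \cite{LT21}, to the Lorentz gas in a magnetic field \cite{LT24}, and to a semi-quenched invariance principle for $T=o(r^{-1})$ \cite{Toth25}. For the mirror model on a high-dimensional lattice, Elboim, Gloria and Hern\'andez \cite{EGH25} obtain diffusive behaviour by induction on scales. Periodic scatterers lead to superdiffusion at low density \cite{MT16}. Our way of bounding a characteristic function, by conditioning on all variables outside a separated set, is a standard device for weakly dependent sums; see for instance \cite{GH83}.

\paragraph{Plan of paper:}
Section~\ref{sec:two} concerns two scatterers. The geometric bound is proved in Subsection~\ref{ssec:geom} and averaged in Subsection~\ref{ssec:prob}. In Section~\ref{sec:ip} we recall the coupling, state the invariance principle and prove it.

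Throughout, $r$ is sufficiently small, $c$ and $C$ are positive absolute constants, and $B_r(x)$ is a closed ball. We ignore null sets, including the usual one on which a billiard trajectory is not defined for all times.

\section{Motion of the tracer particle near two scatterers}\label{sec:two}

We describe two consecutive collisions by the incoming velocity $e$, the intermediate velocity $u$, the intermediate flight time $\xi$ and the outgoing velocity $v$. These variables are independent, with $e,u,v\sim\Uni(\St)$ and $\xi\sim\Exp(1)$. For a fixed unit vector $w$ and $0\le x\le1$ we have $\PP(|u\times w|\le x)=1-\sqrt{1-x^2}\le x^2$. Consequently
\begin{equation}\label{eq:cross}
 \EE\,\frac1{|u\times w|}\le2,\qquad
 \EE\Bigl(1\wedge\frac r{|u\times w|}\Bigr)^2\le Cr^2|\log r|.
\end{equation}

\begin{definition}[Two-scatterer path]\label{def:two}
The centres of the scatterers are
\[
 a=r\frac{e-u}{|e-u|},\qquad b=\xi u+r\frac{u-v}{|u-v|}.
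\]
Let $\hat A$ (shadowing) be the set of $(e,u,\xi,v)$ for which the \emph{incoming ray} $\{te:t\le0\}$ meets $B_r(b)$. Let $\tilde A$ (recollision) be the set of data outside $\hat A$ for which the ray $\{\xi u+tv:t\ge0\}$ meets $B_r(a)$. On $A=\hat A\cup\tilde A$ define a path $\gamma:\R\to\R^3$ and a time $\beta\ge\xi$ as follows.
\begin{enumerate}
\item $\gamma(t)=te$ for $t\le0$, and $\gamma(t)=tu$ for $0\le t\le\xi$.
\item On $\hat A$, put $\gamma(t)=tu$ also for $t\ge\xi$, and $\beta=\xi$.
\item On $\tilde A$, the path leaves $\xi u$ with velocity $v$ and follows the billiard flow outside $B_r(a)\cup B_r(b)$. The time of its last reflection is $\beta$.
\end{enumerate}
The \emph{escape time} is the least $\theta\ge\beta$ such that $\gamma(t)$ is farther than $2r$ from the incoming ray for all $t>\theta$. The \emph{clearance time} is $\kappa=2\theta+2r$.
\end{definition}

These times are almost surely finite by Lemma~\ref{lem:escape} below. We first record three elementary properties.

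\begin{lemma}\label{lem:basic}
The following hold on $A$.
\begin{enumerate}
\item[(i)] $\xi\le\varepsilon:=2r/|e\times u|+2r/|u\times v|$. In particular $\PP(A)\le8r$.
\item[(ii)] $\gamma([\xi,\infty))$ lies within distance $r$ of the union of two lines: the line through $a$ and $b$, and the line containing $\gamma([\beta,\infty))$.
\item[(iii)] If $t>\kappa$, then $|\gamma(-t)-\gamma(s)|>2r$ for all $s\ge0$, and $|\gamma(t)-\gamma(s)|>2r$ for all $s\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\hat A$ the point $\xi u\in B_r(b)$ is within $2r$ of the line $\R e$, so $\xi|e\times u|\le2r$. On $\tilde A$ the point $0\in B_r(a)$ is within $2r$ of the line $\xi u+\R v$, so $\xi|u\times v|\le2r$. By \eqref{eq:cross}, $\PP(A)\le\EE\varepsilon\le8r$.

(ii) The vertices of the polygon $\gamma([\xi,\beta])$ lie in the $r$-neighbourhood of the first line, which is convex.

(iii) If $s>\theta$ in the first claim, or $s\le0$ in the second, apply the definition of $\theta$. In the remaining cases the two distances are at least $t-\theta$ and $(t-\beta)-\beta$ respectively, because $\gamma$ has unit speed.
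\end{proof}

\subsection{Geometric estimate for the escape time}\label{ssec:geom}

On $\tilde A$, let $\ell$ be the length of the flight from $\xi u$ back to $B_r(a)$. Let $\psi\in[0,\pi/2]$ be the angle of incidence at the end of this flight, measured from the normal.

\begin{lemma}\label{lem:escape}
On $\hat A$ we have $\xi\le\theta\le2r/|e\times u|$. On $\tilde A$ we have
\begin{equation}\label{eq:escape}
 \theta\le\xi+\ell+\frac{6r^2}{|\det(e,u,v)|\,(r+2\ell\cos\psi)}.
\end{equation}
\end{lemma}

\begin{proof}
On $\hat A$, the distance from $\gamma(t)$ to $\R e$ is $t|e\times u|$ for $t\ge0$, and we saw that $\xi|e\times u|\le2r$.

On $\tilde A$, choose a unit vector $\nn$ orthogonal to $a$ and $b$ with $u\cdot\nn\ge0$, and consider the height $H(t)=\gamma(t)\cdot\nn$. Since $a$ is parallel to $e-u$, we have $e\cdot\nn=u\cdot\nn\geq0$. Thus $H\le0$ on the incoming ray. A reflection with angle of incidence $\psi'$ adds $2\cos\psi'$ times the outer unit normal to the velocity. Both centres have height zero, so
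\begin{equation}\label{eq:jump}
 \dot H(t^+)=\dot H(t^-)+\frac{2\cos\psi'}{r}\,H(t).
\end{equation}
By induction over the reflections, $H\ge0$ and $\dot H$ is nondecreasing on $[0,\infty)$. In particular $0\le e\cdot\nn=u\cdot\nn\le\nu$, where $\nu:=v\cdot\nn$. Expanding the determinant along the $\nn$-components gives $|\det(e,u,v)|\le3\nu$.

At the first recollision we have $H(\xi+\ell)\ge\ell\nu$. By \eqref{eq:jump}, from then on $\dot H\ge\nu':=\nu(r+2\ell\cos\psi)/r$. Hence $H(t)>2r$ for $t>\xi+\ell+2r/\nu'$. A point of such height lies on neither ball and is farther than $2r$ from the incoming ray.
\end{proof}

\subsection{Probability of slow escape}\label{ssec:prob}

The next lemma bounds the probability that $A$ occurs and an independent $\Exp(1)$ flight time is shorter than the clearance time.

\begin{lemma}\label{lem:mean}
$\EE[\kappa\wedge1;A]\le Cr^2|\log r|$.
\end{lemma}

\begin{proof}
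Since $\PP(A)\le8r$, we may replace $\kappa$ by $\theta$. Lemma~\ref{lem:escape} and integration over $\xi$ give
\[
 \EE[\theta\wedge1;\hat A]\le\EE\Bigl(1\wedge\frac{2r}{|e\times u|}\Bigr)^2\le Cr^2|\log r|.
\]

For $\tilde A$, fix $e,u,\xi$ and put $D=|a-\xi u|$. As $u\cdot a\le0$, we have $D^2\ge\xi^2+r^2$. Describe $v$ by its polar angle $\alpha$ and azimuth $\varphi$ about the axis $a-\xi u$. This axis lies in the plane spanned by $e$ and $u$, and we measure $\varphi$ from that plane. Then $v$ has law $\sin\alpha\ud\alpha\ud\varphi/4\pi$, and
\[
 |\det(e,u,v)|=|e\times u|\,\sin\alpha\,|\sin\varphi|.
\]
A recollision requires $\alpha\le\alpha_0:=\arcsin(r/D)$, which has probability at most $r^2/D^2$. For such $\alpha$, the quantities $\ell$ and $\psi$ do not depend on $\varphi$, and satisfy
\[
 D\sin\alpha=r\sin\psi,\qquad D\cos\alpha=\ell+r\cos\psi,\qquad \ell\le D\le\ell+r.
\]
Changing variables from $\alpha$ to $\psi$, we find
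\begin{equation}\label{eq:cancel}
 \int_0^{\alpha_0}\frac{\ud\alpha}{r+2\ell\cos\psi}
 =\int_0^{\pi/2}\frac{r\cos\psi\ud\psi}{(\ell+r\cos\psi)(r+2\ell\cos\psi)}
 \le\frac{\pi r}{D^2},
\end{equation}
because the denominator in the second integral is at least $(\ell^2+r^2)\cos\psi\ge\frac12D^2\cos\psi$.

The event $|\sin\varphi|\le r$ has probability at most $r$, and there we bound $\theta\wedge1$ by $1$. Elsewhere we use \eqref{eq:escape} with $\xi+\ell\le2D$. The factors $\sin\alpha$ cancel, and $1/|\sin\varphi|$ integrates to at most $C|\log r|$. With \eqref{eq:cancel} this yields
\[
 \EE[\theta\wedge1;\tilde A\mid e,u,\xi]
 \le(r+2D)\frac{r^2}{D^2}+\frac{Cr^3|\log r|}{|e\times u|\,D^2}
 \le\frac{3r^2}{\sqrt{\xi^2+r^2}}+\frac{Cr^3|\log r|}{|e\times u|\,(\xi^2+r^2)}.
\]
Now use \eqref{eq:cross}, $\EE(\xi^2+r^2)^{-1/2}\le C|\log r|$ and $\EE(\xi^2+r^2)^{-1}\le\pi/(2r)$.
\end{proof}

\section{Application to the invariance principle}\label{sec:ip}

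We recall the coupling of \cite{LT20}. Let $\xi_n\sim\Exp(1)$ and $u_n\sim\Uni(\St)$, $n\ge1$, be independent. Put $y_n=\xi_nu_n$, $\tau_0=0$ and $\tau_n=\xi_1+\dots+\xi_n$. The flight process $Y$ starts at $0$ and has velocity $u_n$ on $(\tau_{n-1},\tau_n)$. The process $X=X^r$ starts at $0$ with velocity $u_1$ and with no scatterers present. At time $\tau_n$, $n\geq1$, it is offered the ball of radius $r$ with centre
\begin{equation}\label{eq:centre}
 X(\tau_n)+r\,\frac{\dot X(\tau_n^-)-u_{n+1}}{|\dot X(\tau_n^-)-u_{n+1}|}.
\end{equation}
If this ball meets $X([0,\tau_n))$, it is rejected and the velocity does not change. Otherwise it is accepted and the velocity becomes $u_{n+1}$. Between these times $X$ follows the billiard flow outside the balls accepted so far.

The process $X$ has the averaged law of the Lorentz trajectory, conditioned on the origin being uncovered; see \cite[Section~2]{LT20} and \cite[Section~2]{Toth25}. The reason is that, given the past, the centres outside the $r$-neighbourhood of the path still form a Poisson process. Away from that neighbourhood they are met at rate $\pi r^2\rho=1$, and a sphere in $\R^3$ scatters a uniform beam isotropically. The origin is covered with probability at most $4r/3$, so the conditioning does not affect the limit.

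Let $W$ be the Wiener process in $\R^3$ with covariance $\EE[y_1y_1^{\mathsf T}]=\frac23\mathrm{Id}$ at time one.

\begin{theorem}\label{thm:main}
Suppose that $T=T(r)\to\infty$ and $Tr^2|\log r|\to0$ as $r\to0$. Then for every $\delta>0$,
\begin{equation}\label{eq:main}
 \PP\Bigl(\sup_{0\le t\le T}|X^r(t)-Y(t)|>\delta\sqrt T\Bigr)
 \le C\Bigl(Tr^2|\log r|+\frac{r\sqrt T}{\delta}+\frac1T\Bigr)\longrightarrow0.
\end{equation}
Consequently $\{t\mapsto T^{-1/2}X^r(Tt)\}\Rightarrow\{t\mapsto W(t)\}$, where the law is averaged over the scatterers and the initial velocity.
\end{theorem}

We compare $X$ with the following version of the auxiliary process of \cite{LT20}. Call an index $n\ge2$ \emph{special} if $(u_{n-1},u_n,\xi_n,u_{n+1})\in A$, and write $\gamma_n,\kappa_n,\varepsilon_n$ for the objects of Section~\ref{sec:two} built from these data. Indices $n<2$ are never special. Set $Z(0)=0$ and, for $n\ge0$ and $0\le t\le\xi_{n+1}$,
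\begin{equation}\label{eq:Z}
 Z(\tau_n+t)-Z(\tau_n)=
 \begin{cases}
 \gamma_n(\xi_n+t)-\gamma_n(\xi_n)&\text{if $n$ is special},\\
 t\,u_{n+1}&\text{otherwise}.
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:XZ}
For every integer $N\ge1$,
\[
 \PP\bigl(X\not\equiv Z\text{ on }[0,\tau_N]\bigr)\le CNr^2\bigl(|\log r|+\log N\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $r$ we have $1\le T\le r^{-2}$. Take $N=\lceil2T\rceil$. Chebyshev's inequality gives $\PP(\tau_N<T)\le C/T$. Whether $n$ is special is independent of $\xi_{n+1}$, so \eqref{eq:Z} and Lemma~\ref{lem:basic}(i) give
\[
 \EE\sup_{t\le\tau_N}|Z(t)-Y(t)|\le2\sum_{n<N}\EE[\xi_{n+1};\,n\text{ special}]\le16rN.
\]
Markov's inequality and Proposition~\ref{prop:XZ} now yield \eqref{eq:main}. The process $Y$ interpolates the random walk with steps $y_n$, and $\tau_n/n\to1$. Hence $T^{-1/2}Y(T\,\cdot)\Rightarrow W$ by Donsker's theorem. Applying \eqref{eq:main} to fixed multiples of $T$ transfers this to $X^r$ on every compact time interval.
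\end{proof}

\begin{remark}
The variance $2/3$ reflects our choice of units. If $\lambda=\pi r^2\rho$, then $\lambda X(t/\lambda)$ is a Lorentz trajectory with radius $\lambda r$ and mean free path one. So the theorem covers every limit $\lambda\to\lambda_0\in(0,\infty)$, with variance $2/(3\lambda_0)$. The standard Wiener process, in terms of which \cite{LT20,MW25} state the result, corresponds to $\lambda_0=2/3$.
\end{remark}

The rest of the paper proves Proposition~\ref{prop:XZ}. Write $z_j=Z(\tau_j)$ and $\Delta_j=z_j-z_{j-1}$, and call $F_k=Z([\tau_{k-1},\tau_k])$ the $k$-th \emph{flight}. It is straight with velocity $u_k$ unless $k-1$ is special. In all cases $F_k-z_{k-1}$ and $\Delta_k$ are functions of $y_{k-2},y_{k-1},y_k$, where variables with nonpositive index are omitted. Let $B_j$ be the ball given by \eqref{eq:centre} at time $\tau_j$, with $Z$ in place of $X$. Its boundary contains $z_j$.

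\begin{definition}\label{def:conflict}
A special index $n$ is \emph{isolated} if $\xi_{n-1},\xi_{n+1}>\kappa_n$ and no other index within distance $80$ of $n$ is special.

For $j,k\ge1$ with $k\notin\{j,j+1\}$, the indices of the flights between $z_j$ and $F_k$ form the set
\[
 I(j,k)=\{j+1,\dots,k-1\}\ \text{ if }k>j+1,\qquad
 I(j,k)=\{k+1,\dots,j\}\ \text{ if }k<j.
\]
Such a pair $(j,k)$ is a \emph{conflict} if $F_k$ meets $B_j$. The conflict is \emph{direct} if $I(j,k)$ consists of a single index and that index is special. Otherwise it is \emph{indirect}.
\end{definition}

\begin{lemma}\label{lem:det}
Suppose that every special $n\le N$ is isolated, and that there is no indirect conflict with $j,k\le N$. Then $X=Z$ on $[0,\tau_N]$.
\end{lemma}

\begin{proof}
The processes agree on $[0,\tau_1]$. Suppose they agree on $[0,\tau_n]$, where $n<N$. Then the balls offered to $X$ up to time $\tau_n$ are $B_1,\dots,B_n$.

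Let $n$ be not special. No flight $F_k$ with $k<n$ meets $B_n$, as this would be an indirect conflict. By \eqref{eq:centre}, the last straight piece of $F_n$ meets $B_n$ only at $z_n$. If $F_n$ has earlier pieces, then $n-1$ is special and isolated, and they miss $B_n$ by Lemma~\ref{lem:basic}(iii). So $B_n$ is accepted, and $X$ leaves it with velocity $u_{n+1}$. The segment $F_{n+1}$ meets no $B_j$ with $j<n$, as this too would be an indirect conflict. Hence $X$ follows it.

Let $n$ be special. Then $n-1$ and $n-2$ are not. So $F_{n-1}$ and $F_n$ are straight, and $B_{n-1}$ was accepted by the previous case. After translation by $-z_{n-1}$ we are in the setting of Definition~\ref{def:two}, with $B_{n-1}=B_r(a)$ and $B_n=B_r(b)$. No $F_k$ with $k<n-1$ meets $B_n$. Since $\xi_{n-1}>\kappa_n$, Lemma~\ref{lem:basic}(iii) shows that the incoming ray can meet $B_n$ only within $F_{n-1}$. Thus $B_n$ is rejected on $\hat A$ and accepted on $\tilde A$. In both cases $X$ follows $\gamma_n$ until time $\tau_{n+1}$, because $F_{n+1}$ meets no $B_j$ with $j<n-1$.
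\end{proof}

We now estimate the probability that one of these hypotheses fails.

\begin{lemma}\label{lem:isolated}
For every $n$, $\PP(n\text{ is special but not isolated})\le Cr^2|\log r|$.
\end{lemma}

\begin{proof}
The times $\xi_{n\pm1}$ are independent of the data defining $\gamma_n$. So the probability that $n$ is special and $\xi_{n-1}\wedge\xi_{n+1}\le\kappa_n$ is at most $2\EE[\kappa\wedge1;A]$, and Lemma~\ref{lem:mean} applies. For $n'\ne n$, condition on all velocities. Lemma~\ref{lem:basic}(i), the Cauchy--Schwarz inequality and \eqref{eq:cross} give
\[
 \PP(n\text{ and }n'\text{ special})\le\EE[(1\wedge\varepsilon_n)(1\wedge\varepsilon_{n'})]\le\EE(1\wedge\varepsilon)^2\le Cr^2|\log r|.\qedhere
\]
\end{proof}

To estimate conflicts, fix $(j,k)$ and write $I=I(j,k)$, $m=|I|$ and $S=\sum_{i\in I}\Delta_i$. A conflict forces $\dist(z_j,F_k)\le2r$. This means that $S$ is within $2r$ of $z_{k-1}-F_k$ if $k>j+1$, and of $F_k-z_k$ if $k<j$. By Lemma~\ref{lem:basic}(ii), a conflict therefore implies that
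\begin{equation}\label{eq:lines}
 S\text{ is within $3r$ of one of two lines determined by }y_{k-2},y_{k-1},y_k.
\end{equation}
If $k-1$ is not special, the single line $\R u_k$ suffices.

We use Esseen's inequality \cite{Ess66} in the following form. For any random vector $V\in\R^3$ and any fixed line $\Lambda$, with orthogonal plane $\Lambda^\perp$ through the origin,
\begin{equation}\label{eq:esseen}
 \PP\bigl(\dist(V,\Lambda)\le3r\bigr)\le Cr^2\int_{p\in\Lambda^\perp,\ |p|\le1/r}\bigl|\EE\exp(\ii p\cdot V)\bigr|\ud p.
\end{equation}
To see this, project onto $\Lambda^\perp$ and rescale by $r$. The indicator of the disc of radius $3$ is dominated by a multiple of $\prod_{l=1,2}x_l^{-2}\sin^2(x_l/4)$. The Fourier transform of this function is bounded and supported in the unit disc, so Fourier inversion gives \eqref{eq:esseen}.

The characteristic function of a step of $Y$ is
\[
 f(p)=\EE\exp(\ii p\cdot y_1)=\int_0^1\frac{\ud s}{1+|p|^2s^2}=\frac{\arctan|p|}{|p|}.
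\]
It is positive and satisfies
\begin{equation}\label{eq:f}
 f(p)\le1-\frac{|p|^2}6\quad\text{for }|p|\le1,\qquad
 f(p)\le\frac\pi4\wedge\frac\pi{2|p|}\quad\text{for }|p|\ge1.
\end{equation}

\begin{lemma}\label{lem:far}
If $m\ge30$, then $\PP\bigl((j,k)\text{ is a conflict}\bigr)\le Cr^2/m$.
\end{lemma}

\begin{proof}
Choose $q=\lfloor(m-2)/5\rfloor\ge5$ disjoint blocks of five consecutive indices in $I\setminus\{k-2,k-1\}$. If $i$ is the midpoint of a block, then $y_i$ enters $S$ only through $G_i=\Delta_i+\Delta_{i+1}+\Delta_{i+2}$, and $G_i$ depends only on the five variables of that block. Put
\[
 \chi_i(p)=\EE[\exp(\ii p\cdot G_i)\mid y_{i\pm1},y_{i\pm2}],\qquad g(p)=\EE|\chi_i(p)|^2.
\]
The $\chi_i(p)$ are independent and identically distributed, and they are independent of $y_{k-2},y_{k-1},y_k$. Integrating first over the midpoint variables, we obtain
\begin{equation}\label{eq:product}
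 \bigl|\EE[\exp(\ii p\cdot S)\mid y_{k-2},y_{k-1},y_k]\bigr|\le\EE\prod_i|\chi_i(p)|\le g(p)^{q/2}.
\end{equation}

Let $G_i'$ be obtained from $G_i$ by replacing $y_i$ with an independent copy $y_i'$. Then $g(p)=\EE\cos(p\cdot(G_i-G_i'))$. Let $E$ be the event that one of $i-1,i,i+1$ is special before or after the replacement. We have $\PP(E)\le48r$, and $G_i-G_i'=y_i-y_i'$ outside $E$. Bounding the cosine by $1$ on $E$ gives
\[
 g(p)\le f(p)^2+\EE\bigl[1-\cos(p\cdot(y_i-y_i'));E\bigr]\le f(p)^2+C\min\bigl(r,|p|^2\sqrt r\bigr).
\]
The last step uses $1-\cos x\le\min(2,x^2)$ and the Cauchy--Schwarz inequality. For small $r$, \eqref{eq:f} now gives $g(p)\le1-|p|^2/12$ if $|p|\le1$, and $g(p)\le\min(2/3,C/|p|)$ if $1\le|p|\le1/r$. Together these imply
\[
 g(p)\le(1+c|p|^2)^{-1/2}\qquad\text{for }|p|\le1/r.
\]
Apply \eqref{eq:esseen} to the two lines in \eqref{eq:lines}, conditionally on $y_{k-2},y_{k-1},y_k$. By \eqref{eq:product}, a conflict has probability at most
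\[
 Cr^2\int_{\R^2}(1+c|p|^2)^{-q/4}\ud p=Cr^2\,\frac{4\pi}{c(q-4)},
\]
and $q-4\ge m/35$.
\end{proof}

\begin{lemma}\label{lem:near}
If $m<30$, then $\PP\bigl((j,k)\text{ is an indirect conflict}\bigr)\le Cr^2|\log r|$.
\end{lemma}

\begin{proof}
Let $J$ be the set of indices within distance $40$ of $j$. By Lemma~\ref{lem:isolated} we may discard the event that $J$ contains a special index that is not isolated. Then $J$ contains at most one special index.

\emph{No special index in $J$.} All flights with index in $I\cup\{j,j+1,k\}$ are straight. If $I=\{n\}$, a conflict would make $n$ special by Definition~\ref{def:two}, so there is none. If $m\ge2$, a conflict puts $\sum_{i\in I}y_i$ within $2r$ of the independent line $\R u_k$. By \eqref{eq:esseen} and \eqref{eq:f}, the latter event has probability at most
\[
 Cr^2\int_0^{1/r}(1\wedge s^{-2})\,s\ud s\le Cr^2|\log r|.
\]

\emph{One special index in $J$.} Fix $n\in J$, and let $E_n$ be the event that $n$ is special and isolated and $(j,k)$ is an indirect conflict. It suffices to show $\PP(E_n)\le Cr^2$. We may assume $I\ne\{n\}$, since otherwise $E_n$ is empty. Put $Q=\{n-1,n,n+1\}$.

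Suppose that $I\cup\{k\}\subset Q$. Then either $j=n-2$ and $k\in\{n,n+1\}$, or $j=n+1$ and $k\in\{n-1,n\}$. On $E_n$ the flights in $Q$ form a translate of $\gamma_n([-\xi_{n-1},\xi_n+\xi_{n+1}])$, with endpoints $z_{n-2}$ and $z_{n+1}$. Lemma~\ref{lem:basic}(iii) gives $\dist(z_j,F_k)>2r$, so $E_n$ is empty.

Otherwise there is $i\in I\setminus\{n\}$ such that $i\notin Q$ or $k\notin Q$. Indeed, if $k\in Q$ take any $i\in I\setminus Q$, and if $k\notin Q$ take the neighbour of $k$ in $I$. We integrate over $\xi_i$ with all other variables fixed. Since $i\ne n$, this changes neither $\gamma_n$ nor whether $n$ is special. On $E_n$ we have $\Delta_l=y_l$ for $l\in I\setminus\{n+1\}$, and $\xi_{n+1}>\kappa_n$. Hence on $E_n$
\[
 S=\xi_iw+S',
\]
where $w=u_i$ if $i\ne n+1$, $w$ is the final velocity of $\gamma_n$ if $i=n+1$, and $S'$ is a function of the fixed variables. On $E_n$ the lines in \eqref{eq:lines} are also functions of the fixed variables. Their directions $d$ equal $u_k$ if $k\ne n+1$, and are determined by $\gamma_n$ if $k=n+1$. Each line confines $\xi_i$ to an interval of length at most $6r/|w\times d|$, and the density of $\xi_i$ is at most one. Therefore
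\[
 \PP(E_n)\le\sum_d\EE\Bigl[\frac{6r}{|w\times d|};\,n\text{ special}\Bigr].
\]
By the choice of $i$, one of $w,d$ is a velocity $u_l$ with $l\notin Q$. It is independent of the other direction and the data defining $\gamma_n$, taken together. So \eqref{eq:cross} gives $\PP(E_n)\le24r\,\PP(A)\le Cr^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:XZ}]
For given $j$ and $m$ there are at most two $k$ with $|I(j,k)|=m$. By Lemmas~\ref{lem:isolated}, \ref{lem:far} and~\ref{lem:near}, the hypotheses of Lemma~\ref{lem:det} fail with probability at most
\[
 CN\Bigl(r^2|\log r|+\sum_{30\le m\le N}\frac{r^2}m\Bigr)\le CNr^2\bigl(|\log r|+\log N\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS83}
C.~Boldrighini, L.~A. Bunimovich, and Ya.~G. Sinai.
\newblock On the Boltzmann equation for the Lorentz gas.
\newblock {\em J. Statist. Phys.}, 32(3):477--501, 1983.

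\bibitem{EGH25}
D.~Elboim, A.~Gloria, and F.~Hern\'andez.
\newblock Diffusivity of the Lorentz mirror walk in high dimensions, 2025.
\newblock arXiv:2505.01341.

\bibitem{Ess66}
C.~G. Esseen.
\newblock On the Kolmogorov--Rogozin inequality for the concentration function.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 5:210--216, 1966.

\bibitem{Gal70}
G.~Gallavotti.
\newblock Rigorous theory of the Boltzmann equation in the Lorentz gas.
\newblock {\em Nota interna} 358, Universit\`a di Roma, 1970.

\bibitem{GH83}
F.~G\"otze and C.~Hipp.
\newblock Asymptotic expansions for sums of weakly dependent random vectors.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 64:211--239, 1983.

\bibitem{LT20}
C.~Lutsko and B.~T\'oth.
\newblock Invariance principle for the random Lorentz gas---beyond the Boltzmann--Grad limit.
\newblock {\em Comm. Math. Phys.}, 379(2):589--632, 2020.

\bibitem{LT21}
C.~Lutsko and B.~T\'oth.
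\newblock Invariance principle for the random wind-tree process.
\newblock {\em Ann. Henri Poincar\'e}, 22(10):3357--3389, 2021.

\bibitem{LT24}
C.~Lutsko and B.~T\'oth.
\newblock Diffusion of the random Lorentz process in a magnetic field, 2024.
\newblock arXiv:2411.03984.

\bibitem{MT16}
J.~Marklof and B.~T\'oth.
\newblock Superdiffusion in the periodic Lorentz gas.
\newblock {\em Comm. Math. Phys.}, 347(3):933--981, 2016.

\bibitem{MW25}
K.~Matthies and R.~Winter.
\newblock Improved geometric and recollision estimates for the invariance principle of the random Lorentz gas, 2025.
\newblock arXiv:2506.18539.

\bibitem{Spohn78}
H.~Spohn.
\newblock The Lorentz process converges to a random flight process.
\newblock {\em Comm. Math. Phys.}, 60(3):277--290, 1978.

\bibitem{Toth25}
B.~T\'oth.
\newblock Semi-quenched invariance principle for the random Lorentz gas: beyond the Boltzmann--Grad limit.
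\newblock {\em Entropy}, 27(4), 2025. arXiv:2501.00519.

\end{thebibliography}

\end{document}
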